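\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\rbar}{\overline{r}}
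\newcommand{\abar}{\overline{\alpha}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\homo}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rin}{\operatorname{res}_{\mathrm{in}}}
\newcommand{\rout}{\operatorname{res}_{\mathrm{out}}}

\title{Density of Potentially Crystalline Points of Irregular Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd, let $K/\Q_p$ be unramified, and let $\rbar$ be an absolutely irreducible mod $p$ representation of $G_K$ of dimension at least $2$. We determine the Hodge types for which the potentially crystalline lifts are Zariski dense in the deformation space of $\rbar$. The density theorems of \cite{HS}, \cite{EP} and \cite{BIP} assume that the Hodge-Tate weights are regular. We prove that density holds if and only if, at some embedding of $K$, the weights are not all equal. The proof is local.
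\end{abstract}

\maketitle

\section{Introduction}
Many arguments in the $p$-adic Langlands program prove a statement for representations of a geometric kind and then extend it to all representations by Zariski density. One would therefore like to know how small a class of geometric representations can be while staying dense. The classes known to be dense are modelled on cohomological automorphic forms, and so they have distinct Hodge-Tate weights. Geometry rarely provides distinct weights. For instance, the Tate module of a $p$-divisible group has only the weights $0$ and $1$. In this paper we show that, for an irreducible residual representation over an unramified field, two different weights at a single embedding are enough.

We now set up the problem. Let $K$ and $L$ be finite extensions of $\Q_p$, with $L$ large, and let $\Of$ and $k$ be the ring of integers and the residue field of $L$. Let $\rbar: G_K\to GL_n(k)$ be absolutely irreducible with $n\geq 2$, and let $R$ be its universal deformation ring over $\Of$.

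\begin{definition}
A Hodge type $\bh$ is a collection of integers $h_{\tau,1}\geq\cdots\geq h_{\tau,n}$, one list for each embedding $\tau:K\to L$. It is \emph{regular} if all the inequalities are strict, and \emph{central} if they are all equalities. We let $\mathcal{P}_\bh$ be the set of closed points of $\spec R[1/p]$ that are potentially crystalline of Hodge type $\bh$.
\end{definition}

The set $\mathcal{P}_\bh$ is a countable union of closed subsets indexed by inertial types. By \cite{Ki08}, each nonempty one has dimension $1+\#\{(\tau,i,j):h_{\tau,i}>h_{\tau,j}\}$. This can be as small as $n$, whereas $\spec R[1/p]$ has dimension $1+n^2[K:\Q_p]$.

\begin{question}\label{question}
For which $\bh$ is $\mathcal{P}_\bh$ Zariski dense in $\spec R[1/p]$?
\end{question}

The density of crystalline points with varying regular weights is due to \cite{Co} and \cite{Ki10} for $GL_2(\Q_p)$, and to \cite{Ch}, \cite{Na} and \cite{BIP2} in general. For a fixed regular $\bh$, Hellmann and Schraen \cite{HS} proved a density theorem for crystabelline points, and Emerton and Pa\v{s}k\={u}nas \cite{EP} treated supercuspidal points. Building on the latter, \cite[Theorem 6.1]{BIP} shows that both sets are dense whenever $\bh$ is regular and $p\nmid 2n$. These fixed weight results use automorphic forms on definite unitary groups, which only have regular weights.

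Our main result answers Question \ref{question} over unramified fields.

\begin{theorem}\label{intro}
Assume that $p$ is odd and $K/\Q_p$ is unramified. Then $\mathcal{P}_\bh$ is Zariski dense in $\spec R[1/p]$ if and only if $\bh$ is not central. In that case its supercuspidal points are already dense (see Theorem \ref{main}).
\end{theorem}

The theorem applies to every potentially Barsotti-Tate type that is not central, including $(1,0,\ldots,0)$. It also applies to types that are zero at all embeddings but one, such as the local types expected of Hilbert modular forms of partial weight one. We do not treat ramified $K$, reducible $\rbar$, or $p=2$.

The proof goes as follows. The representation $\rbar$ is induced from the unramified extension $E/K$ of degree $n$. The lifts $\ind\chi$ form a closed subscheme of $\spec R[1/p]$ with normal space $\bigoplus_{\tau\neq1}H^1(G_E,\chi/\chi^\tau)$. If a function vanishes on $\mathcal{P}_\bh$, then its leading term along this subscheme is a polynomial that vanishes on the Bloch-Kato subspaces $H^1_f$, for all finite order twists of a fixed $\chi$ in a $\Z_p$-extension of $E$. The coefficients of the polynomial are bounded functions on the open unit disc. Theorem \ref{bk} says that such a polynomial is zero.

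In Section \ref{family} we write down the $(\varphi,\Gamma)$-module of the family of twists, with an explicit radius of overconvergence. In Section \ref{splitting} we impose the condition that a cocycle be a coboundary on a certain annulus. This gives analytic families of lines in $H^1$ over a connected open subset of the disc. Near the boundary the lines are bounded, and at finite order twists the appropriate ones lie in $H^1_f$. The polynomial must therefore vanish on them everywhere.

The main point is that the same lines can be computed near the centre of the disc, by series of hypergeometric type. There they have infinitely many poles, with explicit nilpotent residues (Proposition \ref{residues}). Each family of residues preserves the ideal of algebraic relations among these series (Proposition \ref{invariance}). The residues generate a product of Lie algebras $\fsl_f$, where $f=[E:\Q_p]$ (Lemma \ref{lie}), and this forces the polynomial to vanish.

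Theorem \ref{bk} is a nonlinear relative of the universal norm theorems of Perrin-Riou \cite{PR} and Berger \cite{Be05}, which concern linear forms and the cyclotomic extension. Sorting Bloch-Kato subspaces by the congruence class of the exponent of the conductor goes back to Rubin \cite{Ru} and Kobayashi \cite{Ko}. In Rubin's self-dual setting the resulting lines are defined over the Iwasawa algebra (see also \cite{BKO}), unlike ours. The estimates of Section \ref{family} follow the method of \cite{CC98}. The series of Section \ref{splitting} come from the reduction of the beta integral, used $p$-adically by Dwork \cite{Dw}, and we handle their poles in the manner of Borel \cite{Bo}.

\subsection*{Notations and Conventions}
From now on $p$ is odd and $K/\Q_p$ is unramified of degree $d$. Let $E/K$ be unramified of degree $n$, put $f=nd$, and let $\sigma$ be the Frobenius of $E$. We assume $E\subset L$ and enlarge $L$ freely. We normalize $|p|=1/p$. The cyclotomic character has Hodge-Tate weight $1$. For $m\geq0$ put $(a)_m=a(a+1)\cdots(a+m-1)$ and $(a)_{-m}=1/(a-m)_m$.

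Write $\Gamma=\Z_p^\times=\mu\times\gamma^{\Z_p}$, with $\mu=\mu_{p-1}$ and $\gamma=1+p$. Let $Z$ be the usual variable, so that $\varphi(Z)=Z^p$ and $\gamma(Z)=Z^{1+p}$. We use the Lubin-Tate coordinate $x=(Z-1)+\cdots$, for which $\varphi(x)=x^p+px$ and $\mu$ acts linearly. Put
\[
y=x^{p-1},\qquad z=-y/p,\qquad z_k=\varphi^k(z),\qquad w=\gamma(x)/x\in 1+p+y\Z_p[[y]].
\]
Then $\varphi(x)=px(1-z)=x^p(1-1/z)$ and $t:=\log Z=x\prod_{k\geq0}(1-z_k)$. All annuli are centred at $x=0$, and $|\cdot|_\rho$ is the Gauss norm on $|x|=\rho$.

For a complete local $\Of_E$-algebra $B$, let $\cA(B)$ be the $\mathfrak{m}_B$-adic completion of $B((x))$. We use $(\varphi,\Gamma)$-modules with coefficients in $B$ as in \cite{Dee}. The module of a character $G_E\to B^\times$ is a sum $\bigoplus_{i\in\Z/f}D_i$ of free $\cA(B)$-modules of rank one, where $D_i$ corresponds to the embedding $\sigma^i$. We have $\varphi(D_{i+1})\subset D_i$ and $\psi(D_i)=D_{i+1}$. Put
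\[
\Lambda=\Of_E[[T]],\qquad \Lambda'=\Of_E[[T/p^2]],\qquad u=p^{-1}\log(1+T),\qquad \rho_T=\max(|T|,|p|).
\]

We use the following facts about a representation $V$ of $G_E$ with module $D$.
\begin{enumerate}
\item[(F1)] There is an exact sequence $0\to (D^{\psi=1})^\mu/(\gamma-1)\to H^1(G_E,V)\to (D/(\psi-1))^\Gamma$, and $D/(\psi-1)$ is the module of $G_{E(\mu_{p^\infty})}$-coinvariants of $V(-1)$ (\cite{CC99}, \cite{Dee}). With field coefficients, $H^1$ can also be computed over the Robba ring \cite{Liu}.
\item[(F2)] Let $V$ be de Rham and $\beta\in D^{\psi=1}$. For $M$ large, the image under $\exp^*$ of the class of $\beta$ is a nonzero multiple of the trace from $E(\mu_{p^M})$ to $E$ of the constant term of $\varphi^{-M}(\beta)\in E(\mu_{p^M})((t))\otimes_E D_{\mathrm{dR}}(V)$ (\cite[Th\'eor\`eme IV.2.1]{CC99}, \cite[Theorem II.6]{Be03}).
\item[(F3)] The map $\exp^*$ has kernel $H^1_g$ and takes values in $\mathrm{Fil}^0D_{\mathrm{dR}}(V)$. If $D_{\mathrm{cris}}(V^*(1))=0$, then $H^1_g=H^1_f$ \cite[\S3]{BK}.
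\end{enumerate}

\section{Definition of a family of characters}\label{family}

\begin{definition}\label{defM}
Let $a=(a_i)$ and $s=(s_i)$ be indexed by $\Z/f$, and assume that $\nu_i:=pa_{i+1}-a_i-s_i$ is an integer for all $i$. We let $M(a,s)$ be the module with $\mu$-invariant basis $(e_i)$ such that
\begin{align*}
\varphi(e_{i+1})&=y^{\nu_i}(1-1/z)^{(p-1)a_{i+1}-s_i}\,e_i,\\
\gamma(e_i)&=w^{(p-1)a_i}\prod_{k\geq0}\varphi^k\bigl(\varphi(w)/w\bigr)^{s_{i+k}}\,e_i .
\end{align*}
Thus $\Gamma$ acts on $e_i$ as it does on the symbol $H_i=y^{a_i}\prod_{k\geq0}(1-z_k)^{s_{i+k}}$.
\end{definition}

Comparing exponents of $w$ and $\varphi(w)$ shows that $\varphi$ and $\gamma$ commute. If all $a_i,s_i$ lie in $\Z_p$, then $M(a,s)$ is \'etale over $\cA(\Of_E)$ and defines a character of $G_E$. The map $\varphi^{-m}$ sends the $i$-th component to the $\sigma^{i+m}$-component, and $1-z_{m-1}$ has simple zeros where $Z$ is a primitive $p^m$-th root of unity. Hence the Sen weight of $M(a,s)$ at $\sigma^{i+1}$ is $s_i$.

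\begin{lemma}\label{base}
Let $\overline\chi:G_E\to k^\times$ be a character and let $s_i\in\Z$. There are $a_i\in\Z_p$ such that the character defined by $M(a,s)$ is potentially crystalline and lifts $\overline\chi$ on inertia.
\end{lemma}

\begin{proof}
Tensor product adds the parameters. The module $M(0,s)$ is crystalline by \cite{Be02}: each $H_i$ is a unit in the Robba ring with $t$ inverted, and $H_i^{-1}e_i$ is $\Gamma$-invariant.

Now take any $a_0\in(p^f-1)^{-1}\Z$ and choose the other $a_i$ with $a_i\equiv pa_{i+1}$ modulo $\Z$. The $(p^f-1)$-th power of $M(a,0)$ is trivial. If $M(a,0)$ is unramified, its component of index $0$ has a $\Gamma$-invariant basis $he_0$. Then $h$ is a series in $y$ and $h^{p^f-1}y^{(p^f-1)a_0}$ is constant, so $a_0\in\Z$. The modules $M(a,0)$ therefore give all $p^f-1$ tame characters of inertia that extend to $G_E$.
\end{proof}

For $\xi\in\Of_E$ put $\xi_i=\sigma^i(\xi)$ and
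\begin{align*}
\fa_i&=p^{-1}(\xi_i-\xi_{i+1})\log(1-1/z),\\
\fb_i&=p^{-1}\Bigl((p-1)\xi_i\log w+\sum_{k\geq0}(p\xi_{i+k+1}-\xi_{i+k})\,\varphi^k\log\bigl(\varphi(w)/w\bigr)\Bigr).
\end{align*}
Then $\fa_i\in\cA(\Of_E)$ and
\[
\varphi(\fb_{i+1})-\fb_i=(\gamma-1)\fa_i=p^{-1}(\xi_i-\xi_{i+1})\log\bigl(\varphi(w)/w^p\bigr)\in\Of_E[[x]].
\]
We have $\fb_i(0)=c_0\xi_i$, where $c_0=p^{-1}(p-1)\log(1+p)\in\Z_p^\times$. Solving the displayed equation for $\fb-\fb(0)$ by a geometric series gives $\fb_i\in\Of_E[[x]]$. Also $\psi(\fa_i)=0$, because the norm of $x$ along $\varphi$ is $\varphi(x)$.

The $\fa_i$ and $\fb_i$ are the conjugates of a single pair $(\fa,\fb)$, which is a cocycle in the Herr complex of the trivial representation $\Z_p$ of $G_E$. Let $\lambda_\xi\in\homo(G_E,\Z_p)$ be its class.

\begin{lemma}\label{lambda}
\begin{enumerate}
\item Over $\Lambda/T^2$ and over $\Lambda'$, the module of $(1+T)^{\lambda_\xi}$ has a $\mu$-invariant basis on which $\varphi$ and $\gamma$ act by $(1+T)^{\fa}$ and $(1+T)^{\fb}$. Over $\Lambda'$ this is $M\bigl((u\xi_i),(u(p\xi_{i+1}-\xi_i))\bigr)$.
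\item The $\lambda_\xi$ and the unramified homomorphisms span a subgroup of finite index in $\homo(G_E,\Z_p)\cong\Z_p^{f+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\upsilon$ in Fontaine's ring $\mathbf{A}$ with $(\varphi-1)\upsilon=\fa$. We fix the sign of $\lambda_\xi$ so that $(g-1)\upsilon+\lambda_\xi(g)$ is the value at $g$ of the $\Gamma$-cocycle $\fb$. Then $(1+T)^\upsilon$ converges over both coefficient rings and gives the basis in (1). If $\lambda_\xi$ is unramified, the Sen weights $u(p\xi_{i+1}-\xi_i)$ vanish, so $\xi=0$. This proves (2).
\end{proof}

We need a good basis over the whole disc as well. Let $B$ be $\Lambda$, $\Lambda'$ or $\Of_E=\Lambda/T$, and let $I=(p,T)B$. For $c\in\{1,p\}$ put
\[
\cS_c(B)=\Bigl\{\sum_{m\in\Z}h_mx^m\ :\ h_m\in B,\ h_{-m}\in I^{\lceil m/c\rceil}\text{ for }m>0\Bigr\}.
\]
This is a closed subring of $\cA(B)$ whose elements converge, and are bounded by $1$, for $\rho_T^{1/c}<|x|<1$. The ring $\cS_p$ is topologically generated over $B[[x]]$ by $I/x^p$, and equally by $I/\varphi(x)$, since $\varphi(x)/x^p=1+p/y$ is a unit in both rings. Hence
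\begin{equation}\label{decomp}
x^{-pk}\cS_p=\bigoplus_{j=0}^{p-1}Z^j\varphi(x^{-k}\cS_1),\qquad \psi(x^{-pk}\cS_p)=x^{-k}\cS_1 .
\end{equation}

\begin{lemma}\label{contract}
Let $N>N_0\geq0$. Suppose that $h_i\in\cA(B)$ and $U_i\in x^{-N_0}\cS_p$ satisfy $h_{i+1}-\psi(U_ih_i)\in x^{-N}\cS_1$ for all $i\in\Z/f$. Then all $h_i$ lie in $x^{-N}\cS_1$.
\end{lemma}

\begin{proof}
Work modulo a power of $\mathfrak{m}_B$, so that all $h_i$ lie in some $x^{-M}\cS_1$. If $M>N$, then $\lceil(M+N_0)/p\rceil<M$, and \eqref{decomp} lets us lower $M$.
\end{proof}

\begin{proposition}\label{normal}
Over $\Lambda$, the module of $(1+T)^{\lambda_\xi}$ has a $\mu$-invariant basis on which $\varphi$ and $\gamma$ act by $P=1+\sum_{k\geq1}P^{(k)}T^k$ and $g=1+\sum_{k\geq1}g^{(k)}T^k$, where $P^{(1)}=\fa$, $g^{(1)}=\fb$, and in each component
\[
P^{(k)}\in x^{-pk}\cS_p(\Of_E),\qquad g^{(k)}\in x^{1-k}\cS_1(\Of_E).
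\]
\end{proposition}

\begin{proof}
Lift the basis of Lemma \ref{lambda} from $\Lambda/T^2$. Multiplying it by $1+hT^k$ adds $(\varphi-1)h$ to $P^{(k)}$. By (F1), the operator $1-\psi$ is surjective on $\mu$-invariant elements. We may therefore arrange, successively for $k\geq2$, that $\psi(P^{(k)})=0$.

We prove the estimates by induction. The coefficient of $T^k$ in $\varphi(g)P=g\gamma(P)$ gives
\[
(\varphi-1)g^{(k)}+W=(\gamma-1)P^{(k)},\qquad W=\sum_{0<l<k}\bigl(\varphi(g^{(l)})P^{(k-l)}-g^{(l)}\gamma(P^{(k-l)})\bigr),
\]
and $W\in x^{p-pk}\cS_p$. Applying $\psi$ we get $(1-\psi)g^{(k)}\in x^{1-k}\cS_1$. So $g^{(k)}\in x^{1-k}\cS_1$, by Lemma \ref{contract} if $k\geq2$ and directly if $k=1$. It follows that $(\gamma-1)P^{(k)}\in x^{p-pk}\cS_p$.

Write $P^{(k)}=\sum_{j=1}^{p-1}Z^j\varphi(h_j)$. We have
\begin{equation}\label{psizero}
(\gamma-1)\bigl(Z^j\varphi(h)\bigr)=Z^j\varphi\bigl((Z^j-1)(1+\Theta_j)h\bigr),\qquad \Theta_j=\frac{Z^j}{Z^j-1}(\gamma-1).
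\end{equation}
The operator $\Theta_j$ maps $x^m\Of_E[[x]]$ into $(p/x,x)\,x^m\Of_E[[x]]$. So it is topologically nilpotent and preserves $x^{-k}\cS_1$. By \eqref{decomp} we have $(1+\Theta_j)h_j\in x^{-k}\cS_1$. Hence $h_j\in x^{-k}\cS_1$ and $P^{(k)}\in x^{-pk}\cS_p$.
\end{proof}

Fix a character $\chi_0$ with module $M(a^0,s^0)$ as in Lemma \ref{base}, and put $\chi=\chi_0(1+T)^{\lambda_\xi}$. Let $D$ be its module over $\Lambda$. Tensoring the bases of Definition \ref{defM} and Proposition \ref{normal} gives a basis $(v_i)$ of $D$. Over $\Lambda'$ we also have $D=M(a,s)$, with its basis $(e_i)$, where
\begin{equation}\label{params}
a_i=a_i^0+u\xi_i,\qquad s_i=s_i^0+u(p\xi_{i+1}-\xi_i).
\end{equation}

\begin{cor}\label{compare}
The elements $(e_i/v_i)^{\pm1}$ lie in $x^{-N}\cS_1(\Lambda')$ for some $N$.
\end{cor}

\begin{proof}
In both bases the matrix of $\varphi$ and its inverse lie in some $x^{-N_0}\cS_p(\Lambda')$, because $\fa\log(1+T)\in p\cS_p(\Lambda')$. So $h_i=(e_i/v_i)^{\pm1}$ satisfies $\varphi(h_{i+1})=U_ih_i$ with $U_i\in x^{-2N_0}\cS_p$. Apply $\psi$ and Lemma \ref{contract}.
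\end{proof}

\section{The Properties of the Splitting Conditions}\label{splitting}

From here through Theorem \ref{bk} we assume $f\geq3$. For $1\leq b\leq n-1$ let $\Phi_b=\{(i,i+bd):i\in\Z/f\}$, and let $\Phi$ be the union of these sets. For $\alpha=(i,j)\in\Phi$ put $\alpha+1=(i+1,j+1)$ and $\abar=(j,i)$. Since $f\geq3$, we have $\abar\neq\alpha\pm1$. We write $\xi_\alpha=\xi_i-\xi_j$, and likewise $a_\alpha,s_\alpha,\nu_\alpha$. We write $D_\alpha=D_i\otimes D_j^{-1}$, and likewise $v_\alpha,e_\alpha,H_\alpha$.

Let $\eta_b$ be the character with module $\bigoplus_{\alpha\in\Phi_b}D_\alpha$. The $\eta_b$ are the characters $\chi/\chi^\tau$ for $1\neq\tau\in\mathrm{Gal}(E/K)$. We denote their specializations by $\eta_{b,T}$.

\begin{definition}
We say that $\xi$ is \emph{generic} if every $\xi_\alpha$ is a unit and $\xi_{\alpha'}/\xi_\alpha\notin\Q_p$ whenever $\alpha'\neq\alpha,\abar$.
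\end{definition}

The first condition holds if the reduction of $\xi$ generates $\mathbb{F}_{p^f}$. The second says that $\xi_\alpha\xi_{\alpha'+1}-\xi_{\alpha+1}\xi_{\alpha'}\neq0$, and this expression is a nonzero polynomial in the $\xi_i$ because $f\geq3$. So the generic $\xi$ form a nonempty open subset of $\Of_E$. We fix one.

\subsection{Splitting on an Annulus}

\begin{lemma}\label{classes}
For each $b$ there are $\mu$-invariant elements $\beta^1,\ldots,\beta^f\in D(\eta_b)^{\psi=1}$ that give a basis of $H^1(G_E,\eta_{b,T})$ for all but finitely many $T$. Their components lie in $x^{-N}\cS_1(\Lambda)v_\alpha$ for some $N$.
\end{lemma}

\begin{proof}
The Sen weights $s_\alpha$ of $\eta_b$ are nonconstant and have sum zero, so they are not all equal. Thus $\eta_b$ is nontrivial on $G_{E(\mu_{p^\infty})}$, and the last term of the sequence in (F1) is $\Lambda$-torsion. Away from finitely many $T$, the groups $H^0$ and $H^2$ vanish, and $H^1$ has rank $f$ and commutes with specialization. This gives the first claim. The second follows from Lemma \ref{contract}.
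\end{proof}

Fix such elements. For a vector $c=(c_1,\ldots,c_f)$, let $\beta_\alpha(c)$ be the $\alpha$-component of $\sum c_l\beta^l$, and let $[c]\in H^1(G_E,\eta_{b,T})$ be the class of this sum.

Fix a point $T$ and an annulus $U$ inside $\rho_T<|x|<1$. By Proposition \ref{normal}, $\Gamma$ acts on $D_\alpha(U):=\Of(U)v_\alpha$, and the matrix of $\varphi$ is invertible on $\varphi^{-1}U$. Here the preimage of the circle of radius $\rho>|p|$ is the circle of radius $\rho^{1/p}$. We have $\gamma(v_\alpha)=g_\alpha^0g_\alpha v_\alpha$, where $g^0_\alpha\in1+(p,y)\Z_p[[y]]$ comes from $\chi_0$ and
\begin{equation}\label{gest}
|g_\alpha-1-c_0\xi_\alpha T|_\rho\leq|T|\max(\rho,|T|/\rho)\qquad(\rho_T<\rho<1).
\end{equation}

\begin{lemma}\label{translate}
The map $\psi:D_{\alpha-1}(\varphi^{-1}U)\to D_\alpha(U)$ induces isomorphisms on the kernel and on the cokernel of $\gamma-1$.
\end{lemma}

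\begin{proof}
The source is $\bigoplus_{j=0}^{p-1}Z^j\varphi(D_\alpha(U))$. On $D_\alpha(U)$ the operator $\gamma-1$ has $\rho$-norm at most $\max(\rho_T,\rho^{p-1})$, which is less than $\rho=|Z^j-1|_\rho$. By \eqref{psizero}, $\gamma-1$ is bijective on the summands with $j\neq0$.
\end{proof}

Put
\begin{gather*}
A_T=\{\rho_T<|x|<\rho_T^{1/(p-1)}\},\qquad \Pi_T=\{\rho_T<|x|<\rho_T^{1/(p(p-1))}\},\\
\Omega=\{0<|T|<1\ :\ |\xi_\alpha T-\delta|\geq|T|\text{ for all }\alpha\in\Phi,\ \delta\in p\Z_p\}.
\end{gather*}
The annulus $\Pi_T$ has inner end $A_T$ and outer end $\varphi^{-1}A_T$. The space $\Omega$ is the punctured disc with finitely many residue discs removed from each circle $|T|=|p|^k$, $k\geq1$. It is therefore connected. Let $\Of^b$ be the ring of analytic functions on $\Omega$, defined over $L$, that stay bounded as $|T|\to1$. Since $L$ is discretely valued, a nonzero element of $\Of^b$ has no zeros with $|T|$ close to $1$.

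\begin{lemma}\label{acyclic}
For $T\in\Omega$, the operator $\gamma-1$ is bijective on $D_\alpha(U)$ for every annulus $U$ contained in $A_T$ or in $\varphi^{-1}A_T$. On each of these two annuli, the Laurent coefficients of $(\gamma-1)^{-1}\beta_\alpha(c)$ are linear forms in $c$ with coefficients in $\Of^b$.
\end{lemma}

\begin{proof}
Let $\rho$ be a radius occurring in $A_T$. Suppose first that $|T|>|p|$. Then $\max(|p|,\rho^{p-1})<|T|$. By \eqref{gest}, $\gamma-1$ differs from the scalar $c_0\xi_\alpha T$ by an operator of norm less than $|T|$.

Suppose next that $\rho<|p|^{1/(p-1)}$, which is automatic if $|T|\leq|p|$. Then $t$ is a coordinate, and
\[
W=\prod_{k\geq0}(1-z_k)^{s^0_{\alpha+k}-(p-1)a^0_\alpha}
\]
is a unit. The elements $t^mW^{-1}v_\alpha$, $m\in\Z$, form an orthogonal basis, and $\gamma$ multiplies them by $(1+p)^{m+(p-1)a^0_\alpha}g_\alpha$. Up to an operator of norm less than $|T|$, the operator $\gamma-1$ is thus diagonal, with entries of the form $(1+\delta)(1+c_0\xi_\alpha T)-1$ for $\delta\in p\Z_p$. These have absolute value at least $|T|$ by the definition of $\Omega$.

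In both cases the inverse is given by a geometric series and has norm at most $|T|^{-1}$. The Laurent coefficients of the solution do not depend on $\rho$, by uniqueness on closed annuli. The series converges uniformly on the affinoids of $\Omega$ on which one value of $\rho$ and one of the two cases can be used, and these affinoids form an admissible covering. So the coefficients are analytic in $T$. They are bounded as $|T|\to1$, because $|\beta^l_\alpha/v_\alpha|_\rho\leq\rho^{-N}$ and $\rho\to1$. For $\varphi^{-1}A_T$, combine this with the geometric series in the proof of Lemma \ref{translate}.
\end{proof}

\begin{definition}
Let $T\in\Omega$. We say that $c$ \emph{splits at $\alpha$} if the solutions of $(\gamma-1)h=\beta_\alpha(c)$ on $A_T$ and on $\varphi^{-1}A_T$ have the same Laurent coefficients.
\end{definition}

By Lemma \ref{acyclic}, this is a system of linear equations in $c$ with coefficients in $\Of^b$. It is equivalent to the existence of a solution on $\Pi_T$, or on any subannulus of $\Pi_T$ that meets both ends.

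\begin{proposition}\label{split}
\begin{enumerate}
\item If $c$ splits at every $\alpha\in\Phi_b$, then $[c]=0$.
\item Let $T=\zeta-1$, with $\zeta$ a root of unity of large order $p^m$. Suppose that $c$ splits at every $\alpha\in\Phi_b$ with $s^0_{\alpha+m}\leq0$. Then $[c]\in H^1_f(G_E,\eta_{b,T})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{translate}, if $c$ splits at $\alpha$, then $\beta_{\alpha-k}(c)$ lies in the image of $\gamma-1$ on $\varphi^{-k}\Pi_T$ for all $k\geq0$.

In case (1), the solutions on consecutive annuli agree on the overlaps $\varphi^{-k}A_T$, where $\gamma-1$ is injective. They glue to an element $h$ of the module over the Robba ring. We have $(\gamma-1)(\psi-1)h=0$, so $\psi(h)=h$. Thus $[c]=0$ by (F1).

In case (2), the annulus $\Pi_T$ contains the points where $Z$ is a primitive $p^{m+1}$-th root of unity. Suppose that $c$ splits at $\alpha=(i,j)$, and take $M=m+1+k$ large. Then $\varphi^{-M}(\beta_{\alpha-k}(c))$ lies in the image of $\gamma-1$, so its constant term has trace zero. By (F2), the $\sigma^{i+m+1}$-component of $\exp^*[c]$ vanishes. The weight of $\eta_{b,T}$ at this embedding is $s^0_{\alpha+m}$. If that weight is positive, the component vanishes anyway, because $\mathrm{Fil}^0$ is zero there. So $\exp^*[c]=0$. Finally, $\eta_{b,T}$ is not crystalline for $m$ large, since $\eta_b$ is nonconstant on inertia. We conclude by (F3).
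\end{proof}

\subsection{The Conditions near the Centre}

For $|T|\leq|p|$ the annuli $A_T$ and $\Pi_T$ do not depend on $T$, and $|z_k|<1$ on $\Pi_T$ for all $k\geq1$. Fix closed annuli $\Pi'\subset\Pi''\subset\Pi_T$, such that $\Pi'$ meets both ends of $\Pi_T$ and lies in the interior of $\Pi''$. The circle $|z|=1$ lies in the interior of $\Pi'$.

Let $\D$ be a small closed disc around $u=0$. By Corollary \ref{compare} we may use the basis $e_\alpha$ on $\D\times\Pi_T$. For $\D$ small enough, $\prod_{k\geq1}(1-z_k)^{s_{\alpha+k}}$ is a unit on $\D\times\Pi''$. We can therefore write
\[
\omega_\alpha(c):=\frac{\beta_\alpha(c)}{e_\alpha}H_\alpha\frac{dt}{t}=\Bigl(\sum_{m\in\Z}h_mz^m\Bigr)\,y^{a_\alpha}(1-z)^{s_\alpha-1}\frac{dz}{z},
\]
where the series converges on $\D\times\Pi''$ and each $h_m$ is a linear form in $c$ over $\Of(\D)$. Choose $\varepsilon>0$, depending only on $\Pi'$ and $\Pi''$, such that $p^{4\varepsilon|m|}|h_mz^m|$ is bounded on $\D\times\Pi'$. Here and below, $|m|$ in an exponent is the usual absolute value.

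For $m\geq1$ and $a$ close enough to $\Z_p$ in terms of $\varepsilon$, we have
\begin{equation}\label{poch}
\operatorname{dist}(a,\Z_p)\,|(m-1)!|\leq|(a)_m|\leq p^{\varepsilon m}|m!|.
\end{equation}
For the upper bound, count the factors of absolute value at most $|p|^i$. For the lower bound, if $a+l_0$ is the smallest factor, then $|a+l|\geq|l-l_0|$, and $l_0!(m-1-l_0)!$ divides $(m-1)!$. We shrink $\D$ so that \eqref{poch} applies to all integer translates of $a_\alpha$ and $a_\alpha+s_\alpha$.

Let $\cZ_\alpha=\xi_\alpha^{-1}\Z_p$ be the set of $u$ with $a_\alpha\in\Z_p$. Let $\D^\circ$ be the complement in $\D$ of the compact set $\bigcup\cZ_\alpha$. It is a connected rigid space and contains $\D\cap\Omega$. On $\D^\circ$, neither $a_\alpha$ nor
\begin{equation}\label{outer}
a_\alpha+s_\alpha=pa_{\alpha+1}-\nu_\alpha
\end{equation}
takes a value in $\Z_p$.

\begin{definition}
We put
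\[
\ell_\alpha(c)=\sum_{m\in\Z}h_mQ_m,\qquad Q_m=\frac{(a_\alpha)_m}{(a_\alpha+s_\alpha)_m}.
\]
By \eqref{poch}, this is a linear form in $c$ over $\Of(\D^\circ)$. We regard it as a row vector. Let $\bL_b$ be the $f\times f$ matrix with rows $\ell_\alpha$ for $\alpha\in\Phi_b$, and let $\bL=(\bL_b)_b$.
\end{definition}

\begin{proposition}\label{beta}
At a point of $\D\cap\Omega$, if $\ell_\alpha(c)=0$ then $c$ splits at $\alpha$. Moreover $\det\bL_b\neq0$ in $\Of(\D^\circ)$.
\end{proposition}

\begin{proof}
Write $a=a_\alpha$ and $s=s_\alpha$. We have
\[
d\bigl(z^my^a(1-z)^s\bigr)=\bigl((m+a)z^m-(m+a+s)z^{m+1}\bigr)\,y^a(1-z)^{s-1}\frac{dz}z
\]
and $(m+a)Q_m=(m+a+s)Q_{m+1}$. So $\omega_\alpha(c)=d\bigl(\sum k_mz^m\cdot y^a(1-z)^s\bigr)$, where
\[
(m+a)Q_mk_m=\sum_{l\leq m}h_lQ_l=-\sum_{l>m}h_lQ_l .
\]
By \eqref{poch}, $|Q_m|^{\pm1}=O(p^{\varepsilon|m|})$. Using the first sum for $m<0$ and the second for $m\geq0$, we see that $\sum k_mz^m$ converges on $\Pi'$.

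The operator $\log\gamma/\log(1+p)$ acts as $t\,d/dt$ once $e_\alpha$ is replaced by $H_\alpha$. Hence $\beta_\alpha(c)$ lies in the image of $\log\gamma$ on $D_\alpha(\Pi')$. Since $\gamma-1$ has norm less than $1$ there, it divides $\log\gamma$, and $c$ splits at $\alpha$. The last claim now follows from Proposition \ref{split}(1) and Lemma \ref{classes}.
\end{proof}

\subsection{Poles and Residues}

Fix $\alpha\in\Phi$. Since $\xi$ is generic, there is a closed disc $\Delta\subset\D$, centred at a point of $\cZ_\alpha$, that meets no $\cZ_{\alpha'}$ with $\alpha'\neq\alpha,\abar$. We use $a_\alpha$ as the coordinate on $\Delta$. Let $\cB$ be the space of functions on $\Delta\setminus\Z_p$ of the form
\[
h+\sum_{j\in\Z\cap\Delta}\ \sum_{k=1}^M\frac{r_{j,k}}{(a_\alpha-j)^k},
\]
where $h\in\Of(\Delta)$, $M$ is finite, and $r_{j,k}\in L$ tends to zero faster than every power of $1/|j|_\infty$.

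\begin{lemma}\label{borel}
\begin{enumerate}
\item The space $\cB$ is a ring. For each $j\in\Z\cap\Delta$, termwise expansion gives a homomorphism $\cB\to L((a_\alpha-j))$.
\item An element of $\cB$ whose expansion is regular and vanishes at all sufficiently negative $j\in\Z\cap\Delta$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $|j-j'|\geq1/|j-j'|_\infty$. It shows that the partial fraction expansion of a product again has rapidly decreasing coefficients, and that the termwise expansion at $j$ converges coefficientwise. This expansion is the asymptotic expansion of the function along $a_\alpha=j+p^N\theta$ as $N\to\infty$, for any $\theta\in\Of_E$ with reduction outside $\mathbb{F}_p$. So it depends only on the function and is multiplicative.

For (2), fix $j_0\in\Z\cap\Delta$ and evaluate at $j=j_0-p^N$. For $j'\neq j,j_0$ we have $|j-j'|\geq1/(2|j_0-j'|_\infty)$, as one sees by distinguishing whether $p^N$ divides $j_0-j'$. So the terms with $j'\neq j_0$ have a sum that is bounded independently of $N$. The principal part at $j_0$ must then stay bounded as $N\to\infty$, so it is zero. The function is thus analytic on $\Delta$ and has infinitely many zeros.
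\end{proof}

Define nonzero rational functions of $u$ by
\[
q_\alpha=\frac{a_\alpha s_\alpha}{a_\alpha+s_\alpha},\qquad \kappa_\alpha=-\frac{q_\alpha}{p\,q_{\alpha-1}} .
\]
Note that $q_{\abar}=-q_\alpha$ and $\kappa_{\abar}=\kappa_\alpha$.

\begin{proposition}\label{residues}
All entries of $\bL$ lie in $\cB$. At a point $a_\alpha=-j$ of $\Delta$, with $j$ a large integer, all rows other than $\ell_{\alpha-1}$ and $\ell_{\abar}$ are regular. These two have at most simple poles, and there is a constant $C_j\neq0$ such that, at this point and in the coordinate $a_\alpha$,
\[
\Res\ell_{\alpha-1}=C_j\,\ell_\alpha,\qquad \Res\ell_{\abar}=C_j\,\kappa_\alpha\,\ell_{\abar-1}.
\]
\end{proposition}

\begin{proof}
Consider a row with parameters $(a,s)$. For $m>0$ the poles of $Q_m$ lie at $a+s\in\{1-m,\ldots,0\}$, and for $m<0$ they lie at $a\in\{1,\ldots,-m\}$. By \eqref{outer} and the choice of $\Delta$, the poles in $\Delta$ are simple and lie at integers of size $O(|m|)$. By \eqref{poch} and its proof, the residues of $Q_m$ and its Gauss norm on $\Delta$ are $O(p^{\varepsilon|m|})$, while $h_m=O(p^{-4\varepsilon|m|})$. Summing the partial fraction expansions shows that the row lies in $\cB$, and that its values and residues at integers can be computed termwise. The claim about which rows have poles also follows.

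To compute the residues, put $B_k(s)=(1-s)_k/k!$ for $k\geq0$ and $B_k(s)=0$ for $k<0$, so that $(1-z)^{s-1}=\sum B_k(s)z^k$. If $a\in\Z$, then $\omega$ is a single-valued form on the inner end of $\Pi'$. If $a+s\in\Z$, it is single-valued on the outer end, where we read $y^a(1-z)^s$ as $y^{a+s}(1-1/z)^s$. (The binomial series converge there for $\D$ small.) The residues in the coordinate $z$ are
\[
\rin\omega=(-p)^a\sum_mh_mB_{-m-a}(s),\qquad \rout\omega=-(-p)^{a+s}\sum_mh_mB_{m+a+s-1}(s).
\]
Assume $s\notin\Z$, and let $j,J$ be positive integers. Comparing the coefficients of each $h_m$ gives four identities:
\begin{align}
\rin\omega&=(-p)^{-j}B_j(s)\,\ell&&\text{if }a=-j,\label{r1}\\
\rout\omega&=-(-p)^{J}B_{J-1}(s)\,\ell&&\text{if }a+s=J,\label{r2}\\
\Res_{a+s}\ell&=(-p)^{J}\frac{(s)_{J+1}}{J!}\rout\omega&&\text{if }a+s=-J,\label{r3}\\
\Res_{a}\ell&=(-p)^{-j}\frac{(s)_j}{(j-1)!}\rin\omega&&\text{if }a=j.\label{r4}
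\end{align}
The subscript of $\Res$ names the coordinate. In the four cases, the comparison amounts to
\begin{gather*}
B_{j-m}=Q_mB_j,\qquad B_{m+J-1}=Q_mB_{J-1},\\
\Res_{a+s}Q_m=-\frac{(s)_{J+1}}{J!}B_{m-J-1},\qquad \Res_aQ_{-m}=\frac{(s)_j}{(j-1)!}B_{m-j}.
\end{gather*}

Now let $a_\alpha=-j$. Put $s=s_{\alpha-1}$, $s'=s_\alpha$ and $J=pj+\nu_{\alpha-1}$, so that $a_{\alpha-1}+s=-J$. Since $a_{\alpha\pm1}\notin\Z_p$ on $\Delta$, neither $s$ nor $s'$ is an integer. With the readings above, Definition \ref{defM} says that $e_\alpha\mapsto H_\alpha$ on the inner end and $e_{\alpha-1}\mapsto H_{\alpha-1}$ on the outer end are compatible with $\varphi$. We have $\psi(\beta_{\alpha-1})=\beta_\alpha$, the operator $p\psi$ is the trace along $\varphi$, and $\varphi^*(dt/t)=dt/t$. Therefore
\[
\rout\omega_{\alpha-1}=p\rin\omega_\alpha,\qquad \rout\omega_{\abar-1}=p\rin\omega_{\abar}.
\]
By \eqref{outer}, passing from the coordinate $a_{\alpha-1}+s_{\alpha-1}$ to $a_\alpha$ divides residues by $p$. So \eqref{r3} and \eqref{r1} give $\Res\ell_{\alpha-1}=C_j\ell_\alpha$ with
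\[
C_j=(-p)^{J-j}\,\frac{(s)_{J+1}}{J!}\,\frac{(1-s')_j}{j!}\neq0 .
\]
For $\abar$ all parameters change sign, and so does the coordinate. So \eqref{r4} and \eqref{r2} give $\Res\ell_{\abar}=C_j'\ell_{\abar-1}$ with
\[
C_j'=\frac{(-p)^{J-j}}{p}\,\frac{(-s')_j}{(j-1)!}\,\frac{(1+s)_{J-1}}{(J-1)!}.
\]
Finally,
\[
\frac{C'_j}{C_j}=-\frac1p\cdot\frac{js'}{j-s'}\cdot\frac{J}{s(s+J)}=-\frac{q_\alpha}{p\,q_{\alpha-1}} .\qedhere
\]
\end{proof}

\section{The proof}\label{proof}

Let $\cM$ be the fraction field of $\Of(\D)$. Let $\bX=(\bX_b)_b$ be a tuple of $f\times f$ matrices of indeterminates, with rows $X_\alpha$. Let $\mathcal{I}\subset\cM[\bX]$ be the ideal of polynomials $G$ with $G(\bL)=0$. The Lie algebra $\bigoplus_b\mathfrak{gl}_f(\cM)$ acts on $\cM[\bX]$ by derivations, through left multiplication. Let $\fh$ be the subalgebra preserving $\mathcal{I}$. We describe its elements by their effect on the rows, and unlisted rows are sent to zero.

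\begin{proposition}\label{invariance}
For every $\alpha\in\Phi$, the algebra $\fh$ contains
\[
N_\alpha:\qquad X_{\alpha-1}\mapsto X_\alpha,\qquad X_{\abar}\mapsto\kappa_\alpha X_{\abar-1}.
\]
\end{proposition}

\begin{proof}
The four rows involved are distinct, so $N_\alpha^2=0$ as a matrix. Let $G\in\mathcal{I}$ and write $G((1+\theta N_\alpha)\bX)=\sum_k\theta^kG_k(\bX)$. After clearing denominators, all $G_k$ have coefficients in $\Of(\D)$. Suppose that some $G_k$ is not in $\mathcal{I}$, and let $M\geq1$ be the largest such index.

Expand at a point $a_\alpha=-j$ of $\Delta$ with $j$ large, and put $\vartheta=C_j/(a_\alpha+j)$. By Proposition \ref{residues}, $\bL'=(1-\vartheta N_\alpha)\bL$ is regular. We have
\[
\sum_k\theta^kG_k(\bL')=\sum_k(\theta-\vartheta)^kG_k(\bL).
\]
So $G_k(\bL')=0$ for $k>M$, and $G_M(\bL)=G_M(\bL')$ is regular. Taking $\theta=\vartheta$ gives $\sum_{k\leq M}\vartheta^kG_k(\bL')=0$. The coefficient of the pole of order $M$ shows that $G_M(\bL)$ vanishes at $-j$.

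By Lemma \ref{borel}, $G_M(\bL)=0$ on $\Delta\setminus\Z_p$. It is then zero on the connected space $\D^\circ$, a contradiction. In particular $G_1\in\mathcal{I}$.
\end{proof}

\begin{lemma}\label{lie}
The algebra $\fh$ contains $\bigoplus_b\fsl_f(\cM)$.
\end{lemma}

\begin{proof}
Fix $b$ and $\alpha\in\Phi_b$. For $i\in\Z$ put $q_i=q_{\alpha+i}$ and
\[
X_i=X_{\alpha+i},\qquad Y_i=p^iq_i^{-1}X_{\abar+i}.
\]
Then $X_{i+f}=X_i$ and $Y_{i+f}=p^fY_i$. Up to scalars, $N_{\alpha+i+1}$ and $N_{\abar+i+1}$ are
\[
E_i:\ X_i\mapsto X_{i+1},\ \ Y_{i+1}\mapsto-Y_i,\qquad\quad F_i:\ X_{i+1}\mapsto X_i,\ \ Y_i\mapsto-Y_{i+1}.
\]

Suppose that $2b\neq n$. The $X_i$ are the rows of $\bX_b$, and the $Y_i$ are multiples of the rows of $\bX_{n-b}$. The $E_i$ and $F_i$ with $1\leq i<f$ generate the diagonal copy of $\fsl_f$ that makes $X_1,\ldots,X_f$ and $Y_1,\ldots,Y_f$ dual bases. This copy contains the element $X_f\mapsto X_1$, $Y_1\mapsto-Y_f$. On the other hand, $E_f$ is $X_f\mapsto X_1$, $Y_1\mapsto-p^{-f}Y_f$. The difference is a nonzero element of the second factor $\fsl_f$. By simplicity $\fh$ contains that factor, and hence both factors.

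Suppose that $2b=n$, and put $m=f/2\geq2$. Then $\abar=\alpha+m$, so
\[
X_{i+m}=p^{-i}q_iY_i,\qquad Y_{i+m}=-p^{i+m}q_i^{-1}X_i .
\]
Let $V$ be the span of $X_1,\ldots,X_m$, and identify the span of $Y_1,\ldots,Y_m$ with $V^*$. The $E_i$ and $F_i$ with $1\leq i<m$ generate $\fsl(V)$ acting on $V\oplus V^*$. Up to a scalar, $E_m$ is
\[
X_m\mapsto Y_1,\qquad X_1\mapsto p^{-m}Y_m .
\]
This element of $\homo(V,V^*)$ is neither symmetric nor alternating. Since $\mathrm{Sym}^2V^*$ and $\bigwedge^2V^*$ are irreducible and not isomorphic, $\fh$ contains $\homo(V,V^*)$. In the same way $F_m$, which is $Y_1\mapsto X_m$, $Y_m\mapsto p^mX_1$ up to a scalar, shows that $\fh$ contains $\homo(V^*,V)$. These two subspaces generate $\fsl(V\oplus V^*)$.
\end{proof}

\begin{theorem}\label{bk}
Assume that $f\geq3$, that $\xi$ is generic, and that each $\Phi_b$ contains an $\alpha$ with $s^0_\alpha>0$. Let $F$ be a polynomial over $\Of[[T]][1/p]$ in $n-1$ vectors $c^1,\ldots,c^{n-1}$ of length $f$. Suppose that, for infinitely many $p$-power roots of unity $\zeta$, the specialization of $F$ at $T=\zeta-1$ vanishes whenever $[c^b]\in H^1_f(G_E,\eta_{b,T})$ for all $b$. Then $F=0$.
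\end{theorem}

\begin{proof}
We may assume that the orders $p^m$ of these $\zeta$ are large and that $m$ is constant modulo $f$. Choose $\alpha_b\in\Phi_b$ with $s^0_{\alpha_b+m}>0$. Let $V_b$ be the space of solutions, over the fraction field of $\Of^b$, of the equations for splitting at all $\alpha\in\Phi_b\setminus\{\alpha_b\}$.

Take vectors $c^b\in V_b$ with entries in $\Of^b$. By Proposition \ref{split}(2), the function $F(c^1,\ldots,c^{n-1})\in\Of^b$ vanishes at infinitely many points $\zeta-1$, so it is zero. Thus $F$ vanishes on $\prod_bV_b$, and this remains true after any extension of scalars.

Let $c^b(\bX)$ be the column of index $\alpha_b$ in the adjugate matrix of $\bX_b$. The vector $c^b(\bL)$ is killed by $\ell_\alpha$ for all $\alpha\in\Phi_b\setminus\{\alpha_b\}$. By Proposition \ref{beta}, it solves the equations defining $V_b$ on a small disc in $\D\cap\Omega$. So $G(\bX)=F(c^1(\bX),\ldots,c^{n-1}(\bX))$ lies in $\mathcal{I}$.

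By Lemma \ref{lie}, $\mathcal{I}$ is stable under $\prod_bSL_f$. Hence $G(h\bL)=0$ for all $h$ in this group, with entries in the fraction field of $\Of(\D^\circ)$. Since each $\bL_b$ is invertible, the tuple $(c^b(h\bL))_b$ runs through all tuples of nonzero vectors. Therefore $F=0$.
\end{proof}

We now return to the deformation ring and recall the facts that we need about it.

\begin{enumerate}
\item[(R1)] The ring $R[1/p]$ is a regular domain, with tangent space $H^1(G_K,\ad r)$ at a closed point $r$. Indeed $r$ is absolutely irreducible and $\det r\neq\det r(1)$, so $H^2(G_K,\ad r)=0$. The spectrum is connected by \cite[Theorem 1.2]{BIP}, because $K$ contains no nontrivial $p$-th root of unity.
\item[(R2)] For each Hodge type and inertial type there is a quotient of $R[1/p]$ whose points in finite $L$-algebras are the potentially crystalline lifts of these types. This quotient is formally smooth \cite[Corollary 2.7.7 and Theorem 3.3.8]{Ki08}. Its tangent space at $r$ is therefore $H^1_f(G_K,\ad r)$.
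\end{enumerate}

Write $\rbar=\ind_{G_E}^{G_K}\overline\chi$, and let $S\cong\Of[[\Z_p^{f+1}]]$ be the deformation ring of $\overline\chi$. For $\chi'=\overline\chi$ and for any lift $\chi'$ of it, Shapiro's lemma gives
\begin{equation}\label{shapiro}
H^1(G_K,\ad\ind\chi')=\bigoplus_{\tau\in\mathrm{Gal}(E/K)}H^1(G_E,\chi'/\chi'^\tau).
\end{equation}
In characteristic zero this is compatible with $H^1_f$. The summand $\tau=1$ is the tangent space of $S$. So the map $R\to S$ given by induction is surjective, and the other summands form the normal space of $\spec S[1/p]$ in $\spec R[1/p]$.

We call a point of $\mathcal{P}_\bh$ \emph{supercuspidal} if its Weil-Deligne representation is absolutely irreducible.

\begin{theorem}\label{main}
Let $p$ be odd, let $K/\Q_p$ be unramified, and let $\rbar$ be absolutely irreducible of dimension $n\geq2$. For a Hodge type $\bh$, the following are equivalent:
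\begin{enumerate}
\item The supercuspidal points of $\mathcal{P}_\bh$ are Zariski dense in $\spec R[1/p]$.
\item The set $\mathcal{P}_\bh$ is Zariski dense in $\spec R[1/p]$.
\item The type $\bh$ is not central.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$: Suppose that $\bh$ is central. For $r\in\mathcal{P}_\bh$, the representation $\ad r$ is potentially unramified, so the inertia group $I_K$ has finite projective image. By Jordan's theorem there is an $N$, depending only on $n$, such that $r(g^N)$ and $r(h^N)$ commute for all $g,h\in I_K$. If (2) holds, this identity holds over $R[1/p]$.

Choose a lift $\chi'$ of $\overline\chi$ and $\tau\neq1$ such that $\eta=\chi'/\chi'^\tau$ has infinite order on inertia. Let $c$ be a cocycle with nonzero class in $H^1(G_E,\eta)$. Applying the identity to the corresponding first order deformation of $\ind\chi'$ gives
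\[
(\eta(g^N)-1)\,c(h^N)=(\eta(h^N)-1)\,c(g^N).
\]
So $c$ is a coboundary on the closed subgroup generated by the $N$-th powers in $I_K$. This subgroup is normal in $G_E$ and $\eta$ is nontrivial on it. Hence restriction to it is injective on $H^1$, a contradiction.

$(3)\Rightarrow(1)$: If $f=2$, then $K=\Q_p$, $n=2$ and $\bh$ is regular, so this is a case of \cite[Theorem 6.1]{BIP}. Assume $f\geq3$.

For each embedding $\tau$ of $K$, list the embeddings of $E$ above it as $\sigma^i,\sigma^{i+d},\ldots,\sigma^{i+(n-1)d}$, and give them the weights $h_{\tau,1},\ldots,h_{\tau,n}$ in this order. Let $\chi_0$ be the character with these weights provided by Lemma \ref{base}. For some $\tau$ the list of weights is not constant. It then has exactly one cyclic ascent, so no nontrivial rotation fixes it. Thus, for each $b$, the integers $s^0_\alpha$ with $\alpha\in\Phi_b$ are not all zero. Their sum is zero, so one of them is positive.

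Suppose that a nonzero $\phi\in R[1/p]$ vanishes at all supercuspidal points of $\mathcal{P}_\bh$. Let $\fq$ be the kernel of $R[1/p]\to S[1/p]$. By (R1), $\phi\in\fq^e\setminus\fq^{e+1}$ for some $e\geq0$. Its class is a nonzero element $\phi_e$ of the finite projective $S[1/p]$-module $\mathrm{Sym}^e(\fq/\fq^2)$. We view $\phi_e$ as a polynomial function on the normal bundle.

Let $\chi_0'$ be an unramified twist of $\chi_0$ that lifts $\overline\chi$. For $\lambda\in\homo(G_E,\Z_p)$, the character $\chi_0'(1+T)^\lambda$ defines a map $S\to\Of[[T]]$. By Lemma \ref{lambda}(2), the sums of an unramified homomorphism and a $\lambda_\xi$ with $\xi$ generic form a nonempty open set of $\lambda$. A power series that vanishes along all the corresponding curves vanishes on an open set of $\Z_p$-points, and so is zero. We can therefore choose $\lambda$ in this set such that the pullback of $\phi_e$ is nonzero.

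Unramified twists do not change the characters $\eta_b$. By \eqref{shapiro}, the classes of Lemma \ref{classes} give sections of the pulled back normal bundle, and these form a basis at the generic point. Evaluating $\phi_e$ on their linear combinations gives a nonzero polynomial $F(c^1,\ldots,c^{n-1})$ over $\Of[[T]][1/p]$.

Let $\zeta$ be a root of unity of large $p$-power order, and put $r=\ind(\chi'_0\zeta^\lambda)\in\mathcal{P}_\bh$. No $\eta_{b,\zeta-1}$ is crystalline. So the inertial type of $r$ consists of $n$ distinct characters that Frobenius permutes cyclically. Every lift of this inertial type is then supercuspidal, and $\phi$ is zero in the quotient (R2) through $r$.

Suppose that $[c^b]\in H^1_f(G_E,\eta_{b,\zeta-1})$ for all $b$. By formal smoothness, the tangent vector $\sum_b[c^b]$ extends to a map from that quotient to $L'[[\epsilon]]$, for a finite extension $L'/L$. The image of $\phi$ is zero, and its coefficient of $\epsilon^e$ is the value of $F(c^1,\ldots,c^{n-1})$ at $T=\zeta-1$. So $F$ satisfies the hypothesis of Theorem \ref{bk}, and $F=0$. This contradiction proves (1).
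\end{proof}

\end{document}
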